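\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\begin{center}
{\bf \large Dark energy from causal viscosity:\\ a Big Rip that is stable without symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Brevik and Gorbunova showed that Eckart bulk viscosity can carry a flat FRW universe across the phantom barrier and into a Big Rip. We prove that this can happen for a causal viscous fluid with stable equilibria, and without any symmetry. For a family of first-order (BDNK) fluids with $p=w\eps$, $0<w<1$, and bulk viscosity $\zeta$ decreasing with the equilibrium density $\eps$, an expanding flat FRW universe ends in a Big Rip if and only if $\int_0 d\eps/(\eps\zeta)<\infty$. For $\zeta\propto\eps^{-s}$, the Big Rip is nonlinearly stable under all small inhomogeneous perturbations when an explicit number $\Gamma$ is positive, and unstable when $\Gamma$ is negative. In particular, an open set of initial data obeying the null energy condition evolves into a Big Rip with positive entropy production everywhere. If instead $\zeta$ is bounded at low density, causality excludes any FRW rip.
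\end{abstract}

\section{Introduction}

A universe whose pressure $P$ and energy density $\rho$ satisfy $P<-\rho$ may expand to infinite size and density in a finite time. This is the Big Rip \cite{ckw}. Brevik and Gorbunova \cite{bg} found that no phantom equation of state is needed for it. They considered a flat FRW universe with $P=w\rho-\zeta\theta$, where $\theta$ is the scalar expansion and $\zeta=\zeta_1\theta\propto\sqrt\rho$. A Big Rip then occurs when
\begin{equation}
24\pi G\zeta_1>1+w, \label{bg}
\end{equation}
even if $w>-1$. Many homogeneous variants have followed \cite{ccl,beno,review}.

That calculation uses the Eckart theory, which is acausal and has unstable equilibria \cite{hl}. Phantom FRW solutions have since been found in Israel--Stewart models \cite{ccl,cl,ccl17} and with Lichnerowicz's stress tensor \cite{dks}. An FRW solution does not by itself establish causality, however. In the Israel--Stewart theory, the squared characteristic speed contains the term $\zeta/[\tau_\Pi(\rho+P)]$, with $\tau_\Pi$ the relaxation time \cite{bdn19}, and this term is singular at the barrier unless $\zeta/\tau_\Pi$ vanishes there. The effect of inhomogeneities on a Big Rip has been studied by gradient expansion \cite{gio}, by linear perturbation theory \cite{bl} and numerically \cite{sbw}.

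The first-order theory of Bemfica, Disconzi, Noronha and Kovtun (BDNK) \cite{bdn18,kov,bdn22} can be causal arbitrarily far from equilibrium. The work closest to ours is its application to flat FRW universes by Bemfica, Disconzi, Noronha and Scherrer \cite{bdns}. They discovered that the equilibrium density can tend to zero while viscosity sustains a de Sitter expansion. For pressureless matter they also studied transport coefficients proportional to a common power of the equilibrium density. We take this mechanism and this ansatz from them, and claim no priority for homogeneous power-law behavior as such.

Section 2 sets out the formalism. Section 3 determines the fate of every expanding flat FRW solution for a causal family of fluids with constant $w$ (Theorem 1). Section 4 contains the main result (Theorem 2): the phantom crossing and the Big Rip are nonlinearly stable solutions of the full Einstein--BDNK equations, under a condition that is sharp apart from its borderline. We know of no earlier nonlinear stability proof for a viscous Big Rip. Section 5 shows, for a general equation of state, that the growth of $\zeta$ at low density cannot be dispensed with (Theorem 3).

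\section{General formalism}

We set $8\pi G=1$ and $\Lambda=0$. Let $u^\mu$ be the four-velocity, $\Delta_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, $\theta=\nabla_\mu u^\mu$, and let $\sigma_{\mu\nu}$ be the shear. A dot denotes $u^\mu\nabla_\mu$. The barotropic stress tensor of Ref.~\cite{bdn22} is
\begin{gather}
T_{\mu\nu}=\rho\, u_\mu u_\nu+P\Delta_{\mu\nu}+Q_\mu u_\nu+u_\mu Q_\nu-2\eta\sigma_{\mu\nu}, \label{T}\\
\rho=\eps+\chi Y,\qquad P=p+\chi_PY-\zeta\theta, \nonumber\\
Y=\frac{\dot\eps}{\eps+p}+\theta,\qquad
Q_\mu=\lambda\left(\frac{\Delta_\mu^\nu\nabla_\nu p}{\eps+p}+\dot u_\mu\right). \nonumber
\end{gather}
Here $\eps>0$ is the equilibrium density and $\rho$ is the actual energy density. The pressure $p$ and the coefficients $\chi,\lambda>0$, $\zeta,\eta\ge0$ and $\chi_P$ are smooth functions of $\eps$. The model of Ref.~\cite{bg} corresponds to $\chi=\chi_P=\lambda=\eta=0$. We write
\[
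w=\frac{dp}{d\eps},\qquad (b,z,m,l)=\frac1\chi(\chi_P,\zeta,\eta,\lambda),\qquad \bar z=z+\frac43m .
\]

We shall need the principal symbol of $\nabla_\mu T^{\mu\nu}=0$ at fixed metric. For a covector $\xi$, let $\Omega=u^\mu\xi_\mu$ and $k^2=\Delta^{\mu\nu}\xi_\mu\xi_\nu$. By Eq.~(\ref{T}), the symbol acts on the two transverse components of $\delta u$ as multiplication by $\chi(l\Omega^2-mk^2)$. On $\delta\eps/(\eps+p)$ and the longitudinal component of $\delta u$ it acts as
\begin{equation}
\chi\begin{pmatrix}\Omega^2+lwk^2&(1+l)\Omega k\\ (b+lw)\Omega k& l\Omega^2+(b-\bar z)k^2\end{pmatrix}. \label{symbol}
\end{equation}
The characteristic cones are therefore $\Omega^2=c^2k^2$, where $c^2=m/l$ or $c^2$ is a root of
\begin{equation}
q(c^2)=l(c^2-w)(c^2-b)-\bar z(c^2+lw). \label{q}
\end{equation}
The fluid is {\it causal} if these three values of $c^2$ lie in $[0,1]$. They do not depend on the gradients of the fields.

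For the flat FRW metric $ds^2=-dt^2+a^2d{\bf x}^2$ we have $\theta=3\dot a/a$, and the Einstein equations are equivalent to
\begin{equation}
\rho=\frac{\theta^2}3,\qquad \dot\theta=-\frac32(\rho+P),\qquad
\dot\eps=(\eps+p)\left(\frac{\rho-\eps}{\chi}-\theta\right). \label{frw}
\end{equation}

\section{The case when $w$ is a constant}

Let $p=w\eps$, $\gamma=1+w$ and $b=w$. Let $z,m,l$ be positive constants, and assume
\begin{equation}
0<w<1,\qquad \bar z<w,\qquad \bar z(1+lw)<l(1-w)^2 . \label{hyp}
\end{equation}
The choice $b=w$ gives $P=w\rho-\zeta\theta$, exactly as in Ref.~\cite{bg}. The difference is that $\zeta$ now depends on $\eps$ rather than on $\rho$.

{\it (i) Causality and stability of equilibrium.} We have $q(0)>0$, $q(w)<0$ and $q(1)>0$, and also $m<\bar z<l$. Hence the roots of $q$ satisfy $0<c_-^2<c_+^2<1$, and $0<m/l<1$. The fluid is strictly causal in every state.

Next, perturb a fluid at rest in flat space by $e^{\varsigma t+ikx}$, $k\neq0$, with $\chi/(\eps+p)$ as the unit of time. Transverse modes obey $l\varsigma^2+\varsigma+mk^2=0$ and decay. For longitudinal modes put $\psi=\delta\eps/(\eps+p)$, so that $Y=\varsigma\psi+ik\,\delta u$, and put $X=ikw\psi+\varsigma\,\delta u$. The conservation laws read
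\[
(1+\varsigma)Y+iklX=0,\qquad (1+l\varsigma)X+ikwY+\bar zk^2\delta u=0 .
\]
Their determinant is
\[
l\varsigma^4+(1+l)\varsigma^3+[1+(2lw+\bar z)k^2]\varsigma^2+(1+l)x_0k^2\varsigma+wk^2+lw(w-\bar z)k^4,
\]
where $x_0=w+\bar z/(1+l)$. All coefficients are positive. The remaining Routh--Hurwitz condition is $k^4q(x_0)-k^2(x_0-w)<0$. It holds because $q(x_0)=l\bar z^2/(1+l)^2-\bar z(x_0+lw)<0$. Equilibrium is thus linearly stable.

{\it (ii) $\zeta$ a decreasing function of $\eps$.} With $\Theta=\theta/\chi$, Eqs.~(\ref{frw}) become
\begin{equation}
\dot\theta=\frac\theta2(3\zeta-\gamma\theta),\qquad
\frac{\dot\eps}{\eps}=\gamma\theta\left(\frac\Theta3-1-\frac{\eps}{\chi\theta}\right). \label{ode}
\end{equation}
The phantom region $\rho+P<0$ is the region $\Theta<3z/\gamma$.

The entropy current is $S^\mu=(pu^\mu-T^{\mu\nu}u_\nu)/\mathcal T$, with temperature $\mathcal T\propto\eps^{w/\gamma}$. Its divergence is minus the contraction of the dissipative part of $T^{\mu\nu}$ with $\nabla_\mu(u_\nu/\mathcal T)$. In any spacetime this gives
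\begin{equation}
\mathcal T\,\nabla_\mu S^\mu=\zeta\theta^2+2\eta\sigma_{\mu\nu}\sigma^{\mu\nu}-w\chi Y^2-Q_\mu Q^\mu/\lambda . \label{entropy}
\end{equation}
The sign is not automatic far from equilibrium, so we shall check it.

\begin{theorem}
Assume (\ref{hyp}) and $d\zeta/d\eps<0$. Every flat FRW solution with $\theta(0)>0$ has the following properties.

(a) To the future, $a\to\infty$, $\eps\to0$ and $\theta\to3\zeta(0^+)/\gamma$.

(b) The sign of $\rho+P$ changes at most once. If $\zeta(0^+)=\infty$, it is negative at late times.

(c) The solution ends in a Big Rip if and only if
\begin{equation}
\int_0\frac{d\eps}{\eps\,\zeta(\eps)}<\infty . \label{crit}
\end{equation}
Otherwise it exists for all $t\ge0$.

(d) If $\rho=\eps$ at $t=0$, then $\mathcal T\nabla_\mu S^\mu\ge(1-z)\zeta\theta^2>0$ for all $t\geq0$.
\end{theorem}

{\it Proof.} By Eq.~(\ref{ode}), $\theta$ stays positive. When $3z/\gamma\le\Theta\le3$ we have $\dot\theta\le0$ and $\dot\eps<0$, hence $\dot\Theta<0$. Each level of $\Theta$ in this range can therefore be crossed only downwards. This proves the first part of (b).

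Fix $\Theta_1\in(3z/\gamma,3)$, and suppose that $\Theta>\Theta_1$ on an initial time interval. There $\dot\theta\le-C^{-1}\theta^2$. Since $\eps$ decreases whenever $\eps\ge\rho$, we have $\eps\le\max\{\eps(0),\rho(0)\}$. It follows that $\chi$ and $\theta>\Theta_1\chi$ are bounded away from zero, and that $\dot\eps/\eps$ is bounded. The solution thus continues until $\Theta=\Theta_1$, which must happen in a finite time.

From some time $t_1$ on we therefore have $\Theta\le\Theta_1$, so $\eps$ decreases and $\zeta$ increases. In the variable $\cN=3\ln[a/a(t_1)]$ the equation for $\theta$ is linear, and
\begin{equation}
\theta(\cN)=\theta(t_1)e^{-\gamma\cN/2}+\frac32\int_0^{\cN}e^{-\gamma(\cN-\cN')/2}\zeta(\cN')\,d\cN'. \label{duh}
\end{equation}
Hence $\theta$ is bounded away from zero, $\eps/(\chi\theta)$ is bounded, and
\begin{equation}
C^{-1}\le-\frac{d\ln\eps}{d\cN}\le C. \label{rate}
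\end{equation}
So the solution exists for all $\cN\geq0$, and Eqs.~(\ref{duh}) and (\ref{rate}) give (a). If $\zeta(0^+)=\infty$, then $\theta\to\infty$, so $\dot\theta>0$ at some time. This completes (b).

For $\cN\ge1$, Eq.~(\ref{duh}) and $\Theta\le\Theta_1$ give $C^{-1}\zeta(\cN-1)\le\theta(\cN)\le C\zeta(\cN)$. The remaining lifetime $\int d\cN/\theta$ is thus finite exactly when $\int d\cN/\zeta$ is. By Eq.~(\ref{rate}) this is condition (\ref{crit}). That condition forces $\zeta(0^+)=\infty$, so $a$, $\rho$ and $-P$ all diverge.

For (d), let $y=Y/\theta=(\rho-\eps)/(\chi\theta)$. Equations (\ref{ode}) give
\[
\dot y=\theta\left(z-\frac{\gamma y}2\right)-y\left(\frac{\gamma\eps}\chi+\frac{3\zeta}2+\frac{\dot\chi}\chi\right).
\]
At $y=0$ we have $\dot y>0$. At $y=2z/\gamma<1$ we have $\dot\eps<0$ and $\dot\chi>0$, so $\dot y<0$. Hence $0\le y\le2z/\gamma$ throughout, and $wy^2\le4wz^2/\gamma^2\le z^2$. Now use Eq.~(\ref{entropy}). \hfill$\Box$

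\medskip
The end state is de Sitter expansion when $\zeta(0^+)$ is finite, as for the attractors of Ref.~\cite{bdns}. It is a Little Rip when $\zeta$ is unbounded but (\ref{crit}) fails. Data with $\rho=\eps$ large have $P/\rho$ as close to $w$ as we please, so the evolution can start from an almost ideal fluid.

{\it (iii) The case $\zeta\propto\eps^{-s}$.} Let $\chi=\chi_0\eps^{-s}$ with $s>0$. Condition (\ref{crit}) holds, and Eqs.~(\ref{ode}) give
\begin{equation}
\frac{d\Theta}{d\cN}=F(\Theta)-\frac{s\gamma\eps}{\chi^2},\qquad
F(\Theta)=\frac{s\gamma}3\Theta^2-\Big(s+\frac12\Big)\gamma\Theta+\frac{3z}2 . \label{F}
\end{equation}
Here $F(0)>0$, while $F(3z/\gamma)$ and $F(3)$ are negative. So $F$ has exactly one root $\vartheta$ in $(0,3)$, and
\[
\vartheta<3z/\gamma,\qquad F'(\vartheta)<0 .
\]
The term $\eps/\chi^2$ decays exponentially in $\cN$ by Eq.~(\ref{rate}), and $0<\Theta\le\Theta_1$ at late times. Hence $\Theta\to\vartheta$ exponentially. Likewise
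\begin{equation}
\Phi\equiv\frac{\dot\chi}{\chi^2}=s\gamma\left(\Theta-\frac{\Theta^2}3+\frac\eps{\chi^2}\right)
\longrightarrow\beta\equiv s\gamma\vartheta\left(1-\frac\vartheta3\right)>0 . \label{beta}
\end{equation}
The equation $F(\vartheta)=0$ can be written as $z-\gamma\vartheta/3=2\beta/3$. Near the rip time $t_s$ we then have
\begin{equation}
\theta\sim\frac{\vartheta}{\beta(t_s-t)},\qquad \frac\zeta\theta\to\frac z\vartheta,\qquad
\frac P\rho\to w_*\equiv-1-\frac{2\beta}\vartheta . \label{asym}
\end{equation}
The relation $\zeta=\zeta_1\theta$, which Ref.~\cite{bg} assumes, thus emerges from the dynamics. Moreover $\zeta_1=z/\vartheta$ always satisfies condition (\ref{bg}), however small $z$ is.

\section{The case when the universe is inhomogeneous}

We keep the fluid of case (iii) and take the spatial slices to be three-tori. Initial data consist of the induced metric $h_{ij}$, the second fundamental form $K_{ij}$ (positive for expansion), the density $\eps$, and the velocity $v$ of the fluid relative to the unit normal $n$.

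These fields can be prescribed {\it freely}. The four Einstein constraints are affine in the normal derivatives of $\eps$ and $v$. Their coefficient matrix is the fluid symbol at $\xi=n$, which is invertible because $n$ is timelike and all characteristic speeds are below one. The constraints therefore just determine these derivatives.

On any slice we put $\Theta=K^i{}_i/\chi$ and let $\Sigma^i{}_j$ be the trace-free part of $K^i{}_j/\chi$. Define
\begin{equation}
\Gamma=\frac13-w\left(1-\frac\vartheta3\right)-\frac{2\beta}{3l}. \label{Gamma}
\end{equation}

\begin{theorem}
Assume (\ref{hyp}) and $\chi=\chi_0\eps^{-s}$, $s>0$. Fix any expanding flat FRW solution and its data at $t=0$.

(a) Let $\Gamma>0$. There is an integer $r$ such that all smooth data $(h,K,\eps,v)$ sufficiently close to the FRW data in $H^{r+2}(\mathbb T^3)$ launch a solution on $[0,\infty)\times\mathbb T^3$. Its time coordinate $\tau$, lapse $N$ and spatial metric satisfy, uniformly in space as $\tau\to\infty$,
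\begin{gather*}
N\asymp e^{-\beta\tau},\qquad h_{ij}\asymp e^{2\vartheta\tau/3}\delta_{ij},\qquad \rho\asymp e^{2\beta\tau},\\
P/\rho\to w_*<-1,\qquad \zeta/\theta\to z/\vartheta,\qquad |v|,\ |\sigma|/\theta,\ |Q|/\rho\to0,
\end{gather*}
where $\asymp$ means comparable up to constant factors. Every future-inextendible timelike curve has finite length, and the scalar curvature diverges along it. The null energy condition fails everywhere at late times.

If the FRW data have $\rho+P>0$, the null energy condition holds on the initial slice. If they have $\rho=\eps$, then $\nabla_\mu S^\mu>0$ everywhere.

(b) Let $\Gamma<0$. There is $\delta_1>0$ with the following property. If the FRW data are changed by any constant velocity $v\ne0$, however small, then $|\Theta-\vartheta|+|\Sigma|+|v|+\eps/\chi^2$ does not stay below $\delta_1$ from any time onwards.
\end{theorem}

Both cases occur. For radiation, $w=1/3$, condition (\ref{hyp}) holds whenever $\bar z<1/3$ and $l\ge1$. Also $\Gamma=(\vartheta/9)[1-8s(1-\vartheta/3)/l]$, which is positive if $l\ge8s$.

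More generally, the family contains stable Big Rips exactly for $0<w<1/2$. If $w\ge1/2$, then $\vartheta/3<w/\gamma$ gives $\Gamma<1/3-w/\gamma\le0$. If $w<1/2$, take $l$ so large that $w(1+lw)<l(1-w)^2$. Then let $m,s\to0$ and $z\to w$ with $\bar z<w$. In this limit $\Gamma\to1/3-w/\gamma>0$.

The proof of (a) combines pointwise decay with a crude high-order energy estimate whose growth rate does not depend on the order. This strategy comes from the work of Fournodavlos, Rodnianski and Speck on the Big Bang \cite{frs}. Gauge source functions adapted to accelerated expansion were used by Ringstr\"om \cite{ring}, and strong hyperbolicity of the Einstein--BDNK system was first proved in Ref.~\cite{bdn22}. What is specific here is a gauge tied to the viscosity, and the use of the constraints as evolution equations for the fluid.

\medskip
{\it (i) The gauge.} Put $\kappa=\beta+\vartheta/3$ and $\omega=(2+1/s)\beta$, and define
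\[
E_0=\partial_\tau,\qquad E_i=e^{-\kappa\tau}\partial_i,\qquad e_a=\chi E_a\quad(a=0,\dots,3).
\]
The 14 unknowns $V=(\alpha,B^i,\hat h_{ij},f,v^i)$ are defined by
\begin{gather}
g=\chi^{-2}\left[-\alpha^2d\tau^2+\hat h_{ij}(e^{\kappa\tau}dx^i+B^id\tau)(e^{\kappa\tau}dx^j+B^jd\tau)\right],\label{metric}\\
\ln\chi=\beta\tau+f,\qquad u=\frac{n+v^ie_i}{(1-\hat h_{ij}v^iv^j)^{1/2}} .\nonumber
\end{gather}
The lapse is $N=\alpha/\chi$ and the shift is $N^i=e^{-\kappa\tau}B^i$. We impose the gauge $C^\mu=0$, where
\begin{equation}
C^0=\Box_g\tau+(\vartheta+\beta)\chi^2,\qquad C^i=\Box_gx^i, \label{gauge}
\end{equation}
and solve the reduced equations
\begin{equation}
R_{\mu\nu}+\nabla_{(\mu}C_{\nu)}=T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\sigma{}_\sigma,\qquad\nabla^\mu T_{\mu\nu}=0. \label{red}
\end{equation}

At $\tau=0$ we set $\alpha=1$ and $B=0$, and choose $\partial_\tau\alpha$ and $\partial_\tau B$ so that $C^\mu=0$. The constraints then give $\partial_\tau C^\mu=0$ there. The Bianchi identity gives $\Box_gC_\mu+R_\mu{}^\nu C_\nu=0$, so $C^\mu$ vanishes identically. The solution of (\ref{red}) therefore solves the Einstein equations.

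The components $g(e_a,e_b)$ depend only on $V$, and $[E_0,E_i]=-\kappa E_i$. In the frame $e_a$, the connection coefficients and the components of the vector $C$ are thus $\chi$ times functions of $(V,EV)$, affine in $EV$. The same holds for the dissipative part of $T_{\mu\nu}$, with a factor $\chi^2$. The ideal part is proportional to
\[
\eps=\chi^2\chi_0^{1/s}e^{-(2+1/s)f}e^{-\omega\tau}.
\]
After division by $\chi^2$ and $\chi^3$ respectively, Eqs.~(\ref{red}) take the form
\begin{equation}
M^{ab}(V)E_aE_bV=G_0(V,EV)+e^{-\omega\tau}G_1(V,EV), \label{second}
\end{equation}
with smooth $M^{ab},G_0,G_1$ that contain no explicit $\tau$.

\medskip
{\it (ii) The background.} For the FRW solution the gauge condition is $d(a^3\dot\tau)/dt=(\vartheta+\beta)\chi^2a^3$. With $d\hat t=\chi\,dt=d\cN/\Theta$ this reads
\[
\frac{d}{d\hat t}\frac1\alpha=\vartheta+\beta-\frac{\Theta+\Phi}{\alpha},\qquad d\tau=\frac{d\hat t}\alpha .
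\]
By Section 3, $\Theta+\Phi\to\vartheta+\beta$ exponentially. So $\alpha$ stays positive and tends to 1 exponentially, and $\tau$ ranges over $[0,\infty)$. The quantities $\partial_\tau f=\alpha\Phi-\beta$ and $\partial_\tau\ln\hat h_{11}=2\alpha(\Theta/3+\Phi)-2\kappa$ also decay exponentially. Hence $EV\to0$, and $V$ tends to a constant $V_*=(1,0,\hat h_*,f_*,0)$.

\medskip
{\it (iii) Hyperbolicity.} Let $U=(V-V_*,E_0V,E_1V,E_2V,E_3V)$. The matrix $M^{00}$ is invertible, because $d\tau$ is not characteristic by the factorization given below. Together with $\partial_\tau(E_iV)=E_i(E_0V)-\kappa E_iV$, Eq.~(\ref{second}) becomes
\begin{equation}
\partial_\tau U+e^{-\kappa\tau}A^i(U)\partial_iU=\mathcal G_0(U)+e^{-\omega\tau}\mathcal G_1(U). \label{first}
\end{equation}
If the last three blocks of $U$ equal $E_iV$ initially, they do so always. The background solution $\bar U(\tau)$ tends to zero, so $\mathcal G_0(0)=0$.

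We claim that near any compact set of states with $B=v=0$, the matrix $A^i\xi_i$, $\xi\ne0$, has real semisimple eigenvalues of constant multiplicity.

The reduced Einstein equations contain no second derivatives of the fluid fields. Up to invertible factors, the symbol $M^{ab}\xi_a\xi_b$ is therefore block triangular. Its diagonal blocks are $(\Omega^2-k^2)I_{10}$ and the fluid symbol of Section 2. Its determinant is a nonzero multiple of
\[
(\Omega^2-k^2)^{10}(l\Omega^2-mk^2)^2(\Omega^2-c_+^2k^2)(\Omega^2-c_-^2k^2).
\]
On the light cone the fluid block is invertible, so the kernel has dimension 10. On a fluid cone the metric block is invertible, so the kernel is that of the fluid block. It has dimension two on the transverse cone and one on each longitudinal cone. These dimensions add if $m/l=c_\pm^2$, in which case the two cones coincide in every state.

When $B=v=0$, a cone of speed $c$ gives the two roots $\xi_0=\pm c\alpha(\hat h^{ij}\xi_i\xi_j)^{1/2}$. These are nonzero and are distinct for distinct speeds, and they remain real, nonzero and distinct in nearby states. Each kernel vector $W$ gives an eigenvector $(0,\xi_0W,\xi_jW)$ of $A^i\xi_i$, which yields 28 independent eigenvectors.

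The eigenvalue zero has the eigenvectors $(W,0,W_j)$ with $M^{ij}\xi_iW_j=0$, where $M^{ij}$ is taken symmetric. Since $M^{ij}\xi_i\xi_j$ is invertible, they span a space of dimension $14+28$. We have found all $70$ eigenvectors, which proves the claim. The eigenprojections $\Pi_j(U,\xi)$ are then smooth, and $\sum_j\Pi_j^T\Pi_j$ is a smooth symmetrizer.

We use two standard results (Ref.~\cite{met}, Ch.~7, and Ref.~\cite{tay}, Ch.~5).

\begin{itemize}
\item[(A)] Suppose that $\partial_\tau W+\mathsf A^i(\tau,x)\partial_iW=\mathsf F$ has Lipschitz coefficients and a uniformly positive symmetrizer, smooth on $|\xi|=1$ and Lipschitz in $(\tau,x)$. Then for $\tau'\le\tau\le\tau'+1$,
\[
\|W(\tau)\|_{L^2}\le C_0\Big(\|W(\tau')\|_{L^2}+\int_{\tau'}^\tau\|\mathsf F\|_{L^2}\Big),
\]
where $C_0$ depends only on the corresponding bounds. (The periodic case follows from that on $\mathbb R^3$ by a cutoff.)

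\item[(B)] A quasilinear system with a smooth symmetrizer has a unique local smooth solution. The solution continues as long as it is bounded in $C^1$ and stays in a compact set of such states. On compact time intervals it depends continuously on the data in $H^r$, $r\ge4$.
\end{itemize}

\medskip
{\it (iv) The high-order estimate.} Suppose that on an interval $[\tau_0,\tau_1)$,
\begin{equation}
\|U(\tau)\|_{C^1(\mathbb T^3)}\le\delta, \label{boot}
\end{equation}
with $\delta$ small. Set
\[
\cE(\tau)=e^{-\kappa\tau}+e^{-\omega\tau},\qquad d=\|U(\tau_0)\|_{H^r}+\cE(\tau_0).
\]
Constants without a subscript $r$ are independent of $r$. All constants are independent of $\delta$, $\tau_0$ and $\tau_1$.

By Eqs.~(\ref{first}) and (\ref{boot}), $\partial_\tau U$ is bounded, so (A) applies with a fixed $C_0$. Apply it to $\partial^IU$ for each $|I|\le r$. The source is
\[
\mathsf F_I=\partial^I(\mathcal G_0+e^{-\omega\tau}\mathcal G_1)-e^{-\kappa\tau}[\partial^I,A^i(U)]\partial_iU .
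\]
Split $\mathcal G_0$ into $D\mathcal G_0(0)U$ and a quadratic remainder. The Moser composition and commutator inequalities give
\[
\Big(\sum_I\|\mathsf F_I\|_{L^2}^2\Big)^{1/2}\le\big(|D\mathcal G_0(0)|+C_r\delta+C_re^{-\omega\tau_0}\big)\|U\|_{H^r}+C_re^{-\omega\tau}.
\]
Assume that $C_r(\delta+e^{-\omega\tau_0})\le1$. By Gronwall's inequality, on each unit interval,
\[
\|U(\tau)\|_{H^r}\le C_1\big(\|U(\tau')\|_{H^r}+C_re^{-\omega\tau_0}\big),
\]
with $C_1\ge2$ independent of $r$. Iterating, we obtain
\begin{equation}
\|U(\tau)\|_{H^r}\le C_r\,d\,e^{L(\tau-\tau_0)},\qquad L=\ln C_1 . \label{high}
\end{equation}

\medskip
{\it (v) Pointwise decay.} Let
\[
Z=(\Theta-\vartheta,\ \Sigma,\ v,\ \alpha-1,\ B),\qquad \Xi=|Z|+|E_0V|\le C\delta,
\]
and now let $\Phi=\alpha^{-1}\partial_\tau\ln\chi$. By (\ref{boot}), the quantities $E_iV$, $E_iE_aV$ and $\eps/\chi^2$ are $O(\cE)$. Hence the normalized spatial curvature and all terms containing a spatial derivative are $O(\cE)$.

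We write $\simeq$ for equality up to $O(\cE)$, and $\approx$ for equality up to $O(\Xi^2+\cE)$. The definitions of $K_{ij}$ and $f$ give
\begin{equation}
\partial_\tau\hat h_{ij}\simeq2\hat h_{ik}\left[\alpha\Sigma^k{}_j+\Big(\frac{\alpha\Theta}3+\alpha\Phi-\kappa\Big)\delta^k_j\right],\qquad
\partial_\tau f=\alpha\Phi-\beta. \label{hf}
\end{equation}

To evaluate the stress tensor we use
\[
\nabla_{e_i}n=K^j{}_ie_j,\qquad \chi^{-1}\nabla_nn\simeq0,\qquad
\chi^{-1}\nabla_ne_i\simeq\frac1{2\alpha}(\hat h^{-1}\partial_\tau\hat h)^j{}_ie_j .
\]
To first order $u=n+v^ie_i$, and so
\begin{gather*}
\theta/\chi\approx\Theta,\qquad\sigma^i{}_j/\chi\approx\Sigma^i{}_j,\qquad Y/\chi\approx\Theta-\Phi/(s\gamma),\\
\dot u^i/\chi\approx\partial_\tau v^i+\vartheta v^i/3,\qquad \chi^{-1}(\Delta\nabla\ln\chi)^i\approx\beta v^i .
\end{gather*}
Since $\nabla p/(\eps+p)=-(w/s\gamma)\nabla\ln\chi$, it follows that
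\[
\frac{Q^i}{\chi^2}\approx l\left\{\partial_\tau v^i+\vartheta\left[\frac13-w\Big(1-\frac\vartheta3\Big)\right]v^i\right\}.
\]

The Hamiltonian constraint is $\chi^{-2}T(n,n)\simeq\Theta^2/3-\Sigma^i{}_j\Sigma^j{}_i/2$. Its left side is $\approx\rho/\chi^2\simeq Y/\chi$. Therefore
\begin{equation}
\rho/\chi^2\approx\Theta^2/3,\qquad\Phi\approx s\gamma(\Theta-\Theta^2/3). \label{ham}
\end{equation}
The momentum constraint is $\chi^{-2}T(n,e_i)\simeq0$, that is, $\chi^{-2}[(\rho+P)v^i+Q^i]\approx0$. At $U=0$ the factor $(\rho+P)/\chi^2$ equals $\gamma\vartheta^2/3-z\vartheta=-2\beta\vartheta/3$, up to $O(\cE)$. Hence
\begin{equation}
\partial_\tau v\approx-\vartheta\Gamma v. \label{tilt}
\end{equation}

The evolution equation for the second fundamental form is
\[
\chi^{-2}n(K^i{}_j)\simeq\chi^{-2}\left(-K^k{}_kK^i{}_j+T^i{}_j-\tfrac12\delta^i_jT^\sigma{}_\sigma\right).
\]
We take its trace and its trace-free part, and use $P=w\rho-\zeta\theta$ and Eq.~(\ref{ham}). This gives
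\begin{gather}
\partial_\tau\Theta\approx\alpha\Theta\Big(\frac{3z}2-\frac{\gamma\Theta}2-\Phi\Big)\approx\alpha\Theta F(\Theta)\approx\vartheta F'(\vartheta)(\Theta-\vartheta),\label{Theta}\\
\partial_\tau\Sigma\approx-(\vartheta+\beta+2m)\Sigma. \label{Sigma}
\end{gather}

For the gauge variables, note that $\Box_gx^\mu=(N\sqrt h)^{-1}\partial_\nu(N\sqrt h\,g^{\nu\mu})$, with $g^{00}=-N^{-2}$ and $g^{0i}=N^i/N^2$. The condition $C^0=0$ gives $\partial_\tau\ln N\simeq\alpha\Theta-(\vartheta+\beta)\alpha^2$. Using this also in $C^i=0$, we find
\begin{align}
\partial_\tau\alpha&\simeq\alpha^2[\Theta+\Phi-(\vartheta+\beta)\alpha]\nonumber\\
&\approx-(\vartheta+\beta)(\alpha-1)+[1+s\gamma(1-2\vartheta/3)](\Theta-\vartheta),\label{lapse}\\
\partial_\tau B&\simeq[\kappa-(\vartheta+\beta)\alpha^2]B\approx-\tfrac23\vartheta B. \label{shift}
\end{align}

Equations (\ref{hf})--(\ref{tilt}), (\ref{lapse}) and (\ref{shift}) show that $|E_0V|\le C(|Z|+\Xi^2+\cE)$. For small $\delta$ this implies $\Xi\le C(|Z|+\cE)$. At each spatial point, Eqs.~(\ref{tilt})--(\ref{shift}) now read
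\[
\partial_\tau Z=-JZ+O(\delta|Z|+\cE).
\]
Here $J$ is a constant triangular matrix with diagonal entries
\[
-\vartheta F'(\vartheta),\qquad\vartheta+\beta+2m,\qquad\vartheta\Gamma,\qquad\vartheta+\beta,\qquad 2\vartheta/3 .
\]
All of them are positive when $\Gamma>0$. Fix $c_*>0$ smaller than $\kappa$, $\omega$ and half of each entry. For small $\delta$, Duhamel's formula and Gronwall's inequality give
\begin{equation}
|Z|+|EV|\le C\,d\,e^{-c_*(\tau-\tau_0)}. \label{low}
\end{equation}

\medskip
{\it (vi) Proof of (a).} Neither $L$ nor $c_*$ depends on $r$, so we may fix $r\ge6(c_*+L)/c_*$. Sobolev embedding and interpolation between (\ref{high}) and (\ref{low}) give
\[
\|EV\|_{C^1}\le C\|EV\|_{H^3}\le C_r\|EV\|_{L^2}^{1-3/r}\|EV\|_{H^r}^{3/r}\le C_r\,d\,e^{-c_*(\tau-\tau_0)/2}.
\]
Integrating $\partial_\tau V$ in time, we conclude that $\|U\|_{C^1}\le C_rd$ on $[\tau_0,\tau_1)$.

Now fix $\delta$ as small as steps (iv) and (v) require. Since $\bar U\to0$, we can choose $\tau_0$ so large that step (iv) applies and $C_rd<\delta/4$ for the background. Data close to the FRW data in $H^{r+2}$ give $U(0)$ close to $\bar U(0)$ in $H^r$. By step (iii) and (B), their solution exists on $[0,\tau_0]$ and has $C_rd<\delta/2$. The bound (\ref{boot}) is then strictly improved for as long as it holds. By continuity and (B), the solution exists for all $\tau$ and obeys (\ref{low}).

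As $V$ stays near $V_*$, Eq.~(\ref{metric}) gives the stated behavior of $N$ and $h_{ij}$, and $\chi\asymp e^{\beta\tau}$. By (\ref{low}) and the expansions in step (v), $\chi^{-2}T_{\mu\nu}$ approaches a perfect-fluid tensor in an orthonormal frame adapted to $n$. That tensor has density $\vartheta^2/3$ and pressure $w_*\vartheta^2/3$. The remaining limits follow in the same way, as does the failure of the null energy condition.

The scalar curvature is $\rho-3P\sim(1-3w_*)\rho$, and it diverges uniformly. The slices are compact, so $\tau\to\infty$ along every future-inextendible timelike curve. The length of such a curve beyond time $\tau$ is at most $\int_\tau^\infty\sup_xN\,d\tau'\le Ce^{-\beta\tau}$.

The statement about the initial slice follows by continuity. Finally, by Eq.~(\ref{entropy}), $\chi^{-3}\mathcal T\nabla_\mu S^\mu$ is a continuous function of $U$. On a background that starts with $\rho=\eps$ it is at least $(1-z)z\Theta^2$ by Theorem 1(d), and so is bounded away from zero. By decreasing $\delta$ and the size of the perturbation, we can make $\sup_{\tau,x}|U-\bar U|$ as small as we wish. The entropy production is then positive everywhere.

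\medskip
{\it (vii) Proof of (b).} These data give Bianchi I solutions. Use the time $\hat t$ and an orthonormal frame parallel along $n$, and solve the constraints for the derivatives of $\eps$ and $v$. The Einstein equations become a smooth autonomous system for $(\Theta,\Sigma,v,\eps/\chi^2)$, with a fixed point at $(\vartheta,0,0,0)$.

Spatial inversion changes only the sign of $v$, so the set $v=0$ is invariant. Hence $v$ never vanishes on our solutions. By the same symmetry and Eq.~(\ref{tilt}), within a distance $\delta_1$ of the fixed point,
\[
\frac{dv}{d\hat t}=[-\vartheta\Gamma+O(\delta_1)]\,v .
\]
If $\Gamma<0$ and $\delta_1$ is small, $|v|$ grows exponentially for as long as the solution stays within this distance. It therefore cannot stay there. \hfill$\Box$

\section{Remarks on the case $w=w(\eps)$}

In the Eckart theory a power law $\zeta\propto\rho^\nu$ with $w>-1$ needs $\nu\ge1/2$ to produce a Big Rip, whereas above the viscosity grows at {\it low} density. For the stress tensor (\ref{T}), this reversal is forced by causality.

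\begin{theorem}
Let $p\ge0$ and $dp/d\eps>0$. Let the coefficients in Eq.~(\ref{T}) be arbitrary functions of $\eps$, with the signs stated there, such that the fluid is causal for all $\eps>0$. If $\zeta$ is bounded as $\eps\to0$, then $\theta$ and $\rho$ are bounded to the future on every flat FRW solution, for as long as it expands. There is thus neither a Big Rip nor a Little Rip.
\end{theorem}

{\it Proof.} The product of the roots of (\ref{q}) is $w(b-\bar z)$, so causality gives $b\ge\bar z\geq z$. Then $q(b)\le0$, so $b$ lies between the roots and $b\le1$. In particular $b\geq0$ and $\zeta\le\chi$.

Let $\theta_+(\eps)$ be the positive root of $\theta^2/3-\chi\theta-\eps=0$. It satisfies $\theta_+>3\chi\ge3\zeta$ and $\theta_+^2>3\eps$. By Eq.~(\ref{frw}), $\dot\eps<0$ when $0\le\theta<\theta_+(\eps)$. Choose
\[
\theta^*>\max\Big\{\theta(0),\ \theta_+(\eps(0)),\ 3\sup_{\eps\le\eps(0)}\zeta\Big\},
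\]
and let $\eps^*$ be the smallest $\eps>\eps(0)$ with $\theta_+(\eps)=\theta^*$. Then $3\zeta(\eps)<\theta^*$ and $3\eps<\theta^{*2}$ for all $\eps\le\eps^*$.

Consider the rectangle $0<\eps<\eps^*$, $0<\theta<\theta^*$. On its upper side, including the corner,
\[
\rho+P=\rho+p+b(\rho-\eps)-\zeta\theta^*\ge\theta^*(\theta^*/3-\zeta)>0,
\]
so $\dot\theta<0$. On the rest of the side $\eps=\eps^*$ we have $\dot\eps<0$. An expanding solution can therefore reach neither side. \hfill$\Box$

\medskip
Theorem 3 covers the direct transcription $\zeta\propto\sqrt\eps$ of the ansatz of Ref.~\cite{bg}. For the family of Section 3 with $\zeta\propto\eps^\nu$, Theorems 1 and 3 together show that a Big Rip occurs if and only if $\nu<0$.

The results have some limits. The borderline $\Gamma=0$ is not decided, and Theorem 2(b) does not determine what the unstable solutions eventually do. We have taken $w>0$ because a barotropic fluid with $dp/d\eps<0$ has unstable sound waves even in equilibrium. Finally, the phantom phase is far from equilibrium, as is any phase in which the viscous pressure exceeds $\rho+p$. There we treat Eq.~(\ref{T}) as a classical field theory in its own right, and we do not derive it, or the law $\zeta\propto\eps^{-s}$, from a microscopic model.

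\end{document}
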